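\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal Remainder and Second Term in the Signed Weyl Law for Positive Interior Transmission Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lakshtanov and Vainberg counted positive interior transmission eigenvalues (ITEs) with signs read off from the scattering matrix, and obtained a Weyl law with remainder $O(\lambda^{d/2-1/(2d)})$. For smooth media we prove the remainder $O(\lambda^{(d-1)/2})$ and show that it is optimal. We find the second term of the asymptotics under a non-periodicity condition, and we extend the first term to bounded measurable media in Lipschitz domains. We also prove their conjecture on the signature of the root subspace. For star-shaped homogeneous media all the signs agree, so the results apply to the ordinary counting function of positive ITEs.
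\end{abstract}

\section{Main results}

Let $\OO\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with connected exterior and outward normal $\nu$. It may contain an obstacle $\VV\subset\OO$, which is the closure of a Lipschitz open set such that $\OO\setminus\VV$ is connected. Let $n\in L_\infty(\OO\setminus\VV)$ be real, $\inf n>0$. A number $\lambda\neq0$ is an \emph{interior transmission eigenvalue (ITE)} if there is a non-zero pair $(u,v)$ of $L_2$ functions such that
\begin{equation}\label{ite}
\begin{gathered}
-\Delta u-\lambda u=0\ \text{ in }\OO,\qquad -\Delta v-\lambda nv=0\ \text{ in }\OO\setminus\VV,\\
u-v=\partial_\nu(u-v)=0\ \text{ on }\partial\OO .
\end{gathered}
\end{equation}
Here $u-v\in H^2$ near $\partial\OO$, and $v$ satisfies the Dirichlet or Neumann condition on $\partial\VV$ in the $H^1$ sense. We assume throughout that, for some $\sigma=\pm1$,
\begin{equation}\label{sign}
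\sigma(n-1)\ge c>0\quad\text{in a neighborhood of }\partial\OO .
\end{equation}
The medium is called \emph{smooth} if $\partial\OO$, $\partial\VV$ and $n$ are $C^\infty$ (the latter up to the boundary). In that case (\ref{sign}) says that $n\ne1$ on $\partial\OO$.

Extend $n$ by $1$ outside $\OO$ and put $\lambda=k^2$. The medium scatters the plane wave $e^{ik\omega\cdot x}$ with an amplitude $f(k,\theta,\omega)$. If $F$ is the operator in $L_2(S^{d-1})$ with kernel $f$, then the scattering matrix is the unitary operator
\[
S(k)=I+2ik\overline\alpha F,\qquad \alpha=\frac1{4\pi}\Big(\frac k{2\pi i}\Big)^{\frac{d-3}2}.
\]
Only finitely many of its eigenvalues lie on the half-circle $\{|z|=1,\ \sigma\Im z<0\}$. For a positive ITE $\lambda_i^T$ of geometric multiplicity $m_i$, let $m_i^\pm$ be the number of eigenvalues on this half-circle that tend to $z=1$ as $\sigma(\lambda-\lambda_i^T)\to\pm0$. Theorem \ref{tdual} below justifies these definitions under assumption (\ref{sign}). Following \cite{LV}, put
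\[
\sigma_i=m_i^+-m_i^-,\qquad \Sigma(\lambda)=\sum_{1\le\lambda_i^T<\lambda}\sigma_i,\qquad
\gamma=\operatorname{Vol}(\OO)-\int_{\OO\setminus\VV}n^{d/2}dx .
\]
Starting the sum at $1$ only changes it by a constant, and spares us a discussion of ITEs near zero. Let $c_d=\omega_d/(2\pi)^d$, where $\omega_d$ is the volume of the unit ball.

For smooth $n$, Lakshtanov and Vainberg \cite{LV} obtained $\Sigma(\lambda)=c_d\gamma\lambda^{d/2}+O(\lambda^{d/2-1/(2d)})$. Our first result is the following.

\begin{theorem}\label{tmain}
1) Under assumption (\ref{sign}), $\Sigma(\lambda)=c_d\gamma\lambda^{d/2}+o(\lambda^{d/2})$ as $\lambda\to\infty$.

2) If the medium is smooth, then
\begin{equation}\label{sharp}
\Sigma(\lambda)=c_d\gamma\lambda^{\frac d2}+O(\lambda^{\frac{d-1}2}).
\end{equation}

3) The remainder in (\ref{sharp}) is optimal for every smooth medium with $\VV=\emptyset$:
\[
\limsup_{\lambda\to\infty}\ \sigma\,\frac{\Sigma(\lambda)-c_d\gamma\lambda^{d/2}}{\lambda^{(d-1)/2}}\ \ge\ \frac{c_{d-1}}4\int_{\partial\OO}\big|n^{\frac{d-1}2}-1\big|\,dS>0 .
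\]
\end{theorem}

This follows from a comparison with two self-adjoint problems. Let $N_0(\lambda)$ and $N_n(\lambda)$ count the eigenvalues below $\lambda$ of $-\Delta$ in $\OO$ and of $-n^{-1}\Delta$ in $\OO\setminus\VV$, with the Dirichlet condition on $\partial\OO$ and the given condition on $\partial\VV$. Let $W(\lambda,r)$ be the total number of their eigenvalues in $[\lambda-r,\lambda+r]$.

\begin{theorem}\label{tcomp}
Put $D(\lambda)=\sigma\big(\Sigma(\lambda)-N_0(\lambda)+N_n(\lambda)\big)$. For large $\lambda$,
\begin{equation}\label{rough}
-C\le D(\lambda)\le W(\lambda,1)+C\lambda^{\frac{d-1}2}\log\lambda .
\end{equation}
If $\partial\OO\in C^2$ and $n$ is Lipschitz near $\partial\OO$, then also
\begin{equation}\label{c2}
D(\lambda)\le W(\lambda,\sqrt\lambda)+C\lambda^{\frac{d-1}2}.
\end{equation}
\end{theorem}

Thus, for a $C^2$ boundary, (\ref{sharp}) holds whenever $N_0$ and $N_n$ obey the Weyl law with remainder $O(\lambda^{(d-1)/2})$. See \cite{Iv03} for that law under finite smoothness.

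To describe the second term, let the medium be smooth and $\VV=\emptyset$. For $(y,\xi)\in T^*\partial\OO$ with $|\xi|^2<n(y)$, send into $\OO$ the geodesic of the metric $n\,dx^2$ whose unit covector has tangential part $\xi$. The point of its first return to $\partial\OO$, with the tangential covector there, is denoted by $\BB_n(y,\xi)$. We retain only transversal returns. The billiard map $\BB_n$ is symplectic and is defined on an open subset of full measure in $\{|\xi|^2<n\}$. Let $\BB_0$ be the Euclidean billiard map. The \emph{non-periodicity condition} is:

\medskip\noindent
{\bf (NP)} {\it For each non-empty finite composition of the maps $\BB_0$ and $\BB_n^{-1}$, in any order, the set of fixed points has measure zero. The closed geodesics of $n\,dx^2$ that miss $\partial\OO$ fill a set of measure zero in the unit cotangent bundle.}

\begin{theorem}\label{ttwo}
Let the medium be smooth, $\VV=\emptyset$, and let (NP) hold. Then
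\begin{gather*}
\Sigma(\lambda)=c_d\gamma\lambda^{\frac d2}+c_{d-1}\varkappa\lambda^{\frac{d-1}2}+o(\lambda^{\frac{d-1}2}),\\
\varkappa=\int_{\partial\OO}\Big[\frac{n^{\frac{d-1}2}-1}4+\frac\sigma\pi\int_0^{\pi/2}(\sin^2\phi+n\cos^2\phi)^{\frac{d-1}2}d\phi\Big]dS .
\end{gather*}
\end{theorem}

Note that $\sigma\varkappa>0$. For $d=3$ the formula becomes $\varkappa=\frac\sigma2\int_{\partial\OO}\max(1,n)\,dS$.

If the Euclidean billiard is non-periodic, as it is in convex domains with analytic boundary \cite{SV}, then (NP) holds for almost every medium in the following sense. Fix a smooth $n$. Take real $\phi_i\in C_0^\infty(\OO)$, $i\ge1$, whose span is $C^2$-dense in $C_0^\infty(\OO)$, scaled so that $\sum\|\phi_i\|_{C^r}<\infty$ for all $r$ and $\sum\|\phi_i\|_{C^0}<\min n$.

\begin{proposition}\label{pgen}
1) Suppose that the periodic points of $\BB_0$ have measure zero. If $t_i$ are independent and uniformly distributed in $[-1,1]$, then (NP) holds almost surely for $n_t=n+\sum t_i\phi_i$.

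2) (NP) holds in a ball for every constant $n\ne1$.
\end{proposition}

{\bf Overview of earlier work.} The relation between interior eigenvalues and the motion of the eigenvalues of $S(k)$ was established in \cite{EP} for obstacles and in \cite{KL,LV} for ITEs. Discreteness of the ITEs under (\ref{sign}) is due to Sylvester \cite{Sy}. Infinitely many positive ITEs were found in \cite{CGH} for a contrast of one sign. According to the survey \cite{CV}, this is now known under (\ref{sign}) alone. Weyl-type lower bounds for smooth $n$ appear in \cite{LV13}. We know of no improvement of the remainder in \cite{LV} for general media. For a ball with constant $n$, Pham and Stefanov \cite{PS} counted the positive ITEs with remainder $O(\lambda^{(d-1)/2})$.

The counting function of all complex ITEs has a different leading term, and is known with remainder $O(\lambda^{(d-1)/2+\varepsilon})$ \cite{PV,V18}. Branching billiards were used for an anisotropic ITE problem in \cite{LV12}. The closest precedent of Theorem \ref{ttwo} is the result of Hassell and Ivrii \cite{HI} on the eigenvalue distribution of a single Dirichlet-to-Neumann map. We need the difference of two such maps.

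The next theorem extends the duality of \cite{LV} to rough media. Its second part is the conjecture stated in that paper, where it was proved in the absence of adjoint eigenfunctions.

\begin{theorem}\label{tdual}
1) The ITEs are discrete in $\mathbb C\setminus\{0\}$. For each $k>0$, the half-circle $\sigma\Im z<0$ contains finitely many eigenvalues of $S(k)$. The numbers $m_i^\pm$ are well defined and do not exceed $m_i$, and all other eigenvalues on this half-circle stay away from $z=1$ as $\lambda\to\lambda_i^T$. No eigenvalue on it tends to $1$ at a point $\lambda>0$ that is not an ITE.

2) The number $\sigma_i$ is the signature of the form $\int_\OO|u|^2dx-\int_{\OO\setminus\VV}n|v|^2dx$ on the root subspace of $\lambda_i^T$.
\end{theorem}

Our last result extends \cite{PS} from the ball to a large class of media.

\begin{theorem}\label{tstar}
Let $\VV=\emptyset$ and $\sigma(n-1)\ge c>0$ in $\OO$. Suppose that $t\OO\subset\OO$ and $|n(tx)-1|\ge|n(x)-1|$ for $0<t<1$, $x\in\OO$ (for example, $\OO$ is star-shaped and $n$ is constant). Then $\sigma_i=-\sigma m_i$ for all $i$. Hence the number of ITEs in $[1,\lambda)$, counted with geometric multiplicities, equals $-\sigma\Sigma(\lambda)$, and its asymptotics is given by Theorems \ref{tmain} and \ref{ttwo} under their respective hypotheses.
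\end{theorem}

{\bf Remark 1.} Since $|\sigma_i|\le m_i$, Theorem \ref{tmain} gives at least $(c_d|\gamma|+o(1))\lambda^{d/2}$ positive ITEs below $\lambda$ for every medium satisfying (\ref{sign}).

{\bf Remark 2.} We do not know whether the logarithm in (\ref{rough}) is needed, and we do not treat contrasts that vanish on $\partial\OO$. Theorem \ref{ttwo}, like the two-term law for the Dirichlet Laplacian, depends on a dynamical hypothesis.

{\bf Remark 3.} Expressing the signed count through poles and a negative index is the idea of \cite{Fr,LV13,LV}. We add a monotonicity in two independent spectral parameters, sharp bounds for the index, and its asymptotics. Several tools are borrowed. Lemma \ref{lsig} adapts the theory of sign characteristics \cite{GLR}. The iteration in the proof of (\ref{rough}) comes from \cite{BH}. Harmonic measure in the spectral parameter is used in the spirit of \cite{Pe}, and the dilation in the proof of Theorem \ref{tstar} follows \cite{Sm}.

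Section 2 reduces the ITE problem to a self-adjoint pencil and relates the pencil to $S(k)$ and to $N_0,N_n$. The theorems are proved in Section 3.

\section{An index formula for the signed count; auxiliary lemmas}

{\it (A). A self-adjoint pencil.} Label the media $(\OO,1)$ and $(\OO\setminus\VV,n)$ as $(\OO_j,n_j)$, $j=1,2$, so that $p:=n_2-n_1\ge c$ near $\partial\OO$. Accordingly, $(u_1,u_2)$ stands for $(u,v)$ if $\sigma=1$ and for $(v,u)$ if $\sigma=-1$. Let $L_j=-n_j^{-1}\Delta$ be the two self-adjoint operators from Section 1, and let $N_j$ be their counting functions. Thus $N_1-N_2=\sigma(N_0-N_n)$. The form domain $\mathcal D_j$ of $L_j$ is given the norm $\|\nabla z\|$. Norms and products of functions are those of $L_2$ without weight, and $\ind$ is the maximal dimension of a subspace on which a form is negative.

Put $\rho(x)=\operatorname{dist}(x,\partial\OO)$ and $U_\delta=\{x\in\OO:\rho<\delta\}$. Fix $U=U_{\rho_0}$ away from $\VV$, with $p\ge c$ in $U$. Fix $\chi\in C^\infty(\mathbb R^d)$, $0\le\chi\le1$, that equals $1$ outside $\OO$ and in $U_{\rho_0/3}$, and vanishes in $\OO\setminus U_{2\rho_0/3}$.

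For real $\lambda$, let $X_\lambda=\{g\in L_2(\OO):\Delta g+\lambda g=0\}$, and let $P_\lambda$ be the orthogonal projection on $X_\lambda$. The operator $\Delta+\lambda:H_0^2(\OO)\to L_2(\OO)$ is injective with closed range, and is a compact perturbation of $\Delta$. Therefore $X_\lambda^\perp=(\Delta+\lambda)H^2_0(\OO)$, the projection $P_\lambda$ is norm continuous, and $P_\lambda-P_0$ is compact. The restriction from $X_\lambda$ to $H^1$ of an interior subdomain is compact as well.

For $x=(z_1,z_2,g)\in\mathcal H:=\mathcal D_1\times\mathcal D_2\times X_0$, put $u_j=\iota_jx=z_j+\chi g$ and
\begin{equation}\label{form}
\begin{gathered}
a_{\lambda_1,\lambda_2}[x]=e_1-e_2,\\
e_j=\int_{\OO_j}\Big(|\nabla z_j|^2-2\Re\big(\Delta(\chi g)\,\overline{z_j}\big)-\lambda_jn_j|u_j|^2\Big)dx .
\end{gathered}
\end{equation}
This form is bounded, since $\Delta(\chi g)=[\Delta,\chi]g$. If $g\in H^1$, it is the difference of the energies $\int(|\nabla u_j|^2-\lambda_jn_j|u_j|^2)dx$. Let $A(\lambda)$ be the operator of $a_{\lambda,\lambda}$. Then $A(\lambda)=A(0)-\sigma\lambda J$, where $(Jx,x)=\int|u|^2-\int n|v|^2$. The compactness noted above gives
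\begin{equation}\label{fred}
A(\lambda)=\operatorname{diag}(I,-I,\lambda C_0)+\text{compact},
\end{equation}
with $C_0$ positive definite on $X_0$: its form is $\int_Up|g|^2+\int_{\OO\setminus U}|g|^2$.

For real $\lambda_j\notin\operatorname{spec}L_j$, put $G_j=(-\Delta-\lambda_jn_j)^{-1}$, with the boundary conditions of $L_j$. For fixed $g$, the form (\ref{form}) has a unique critical point in $(z_1,z_2)$, at which $(-\Delta-\lambda_jn_j)u_j=0$. Denote the critical value by $b[g]=b_{\lambda_1,\lambda_2}[g]$. Let $y$ vanish outside $U_{2\rho_0/3}$, with $y-\chi g\in H_0^1(\OO)$ and $\Delta y\in L_2$. Completing the squares around $u_1=u_2=y$, we get
\begin{equation}\label{square}
\begin{gathered}
b[g]=\int(\lambda_2n_2-\lambda_1n_1)|y|^2dx-(G_1r_1,r_1)+(G_2r_2,r_2),\\
r_j=(-\Delta-\lambda_jn_j)y .
\end{gathered}
\end{equation}

\begin{lemma}\label{lpencil}
1) The map $x\mapsto(u_1,u_2)$ is a bijection between the solutions of $A(\lambda)x=\iota_1^*f_1-\iota_2^*f_2$, $f_j\in L_2$, and the solutions of
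\begin{equation}\label{source}
(-\Delta-\lambda n_j)u_j=f_j,\qquad \chi(u_1-u_2)\in H^2_0(\OO),
\end{equation}
with the boundary condition on $\partial\VV$. In particular, eigenvectors and Jordan chains of $A$ correspond to those of the ITE problem.

2) $A(\lambda)$ is invertible outside a discrete subset of $\mathbb C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Variation in $z_j$ gives the differential equations and the condition on $\partial\VV$. Put $w=z_1-z_2$ in $U$. In view of these equations, variation in $g$ gives, for all $g'\in X_0$,
\[
0=(\chi\Delta w,g')-(w,[\Delta,\chi]g')=(\Delta(\chi w),g').
\]
This means that $\Delta(\chi w)\in\Delta H_0^2$. Since $\chi w\in H_0^1$, it is equivalent to $\chi w\in H^2_0$.

Conversely, given a solution of (\ref{source}), let $y\in H_0^1(\OO)$ solve $\Delta y=\Delta(\chi u_1)$, and put $g=\chi u_1-y$. Then $u_j-\chi g\in\mathcal D_j$. The decomposition is unique, since $\chi g\in H_0^1$ forces $g=0$. Jordan chains are obtained by taking $f_j=n_ju_j'$, where $(u_1',u_2')$ is the preceding member of the chain.

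By (\ref{fred}) and the analytic Fredholm theorem, it remains to show that $A(-t)$ is injective for large $t$. If $A(-t)x=0$, then $b[g]=0$. Use (\ref{square}) with $y=\chi u_2$. The Caccioppoli inequality, with a cut-off that varies only where $\chi=1$, gives $\|r_2\|=\|[\Delta,\chi]u_2\|\le C\|y\|$ uniformly in $t\ge1$. Since $G_1\ge0$ and $\|G_2\|\le C/t$, we get $0\le(-ct+C/t)\|y\|^2$. Hence $y=0$, $g=0$ and $x=0$.
\end{proof}

{\it (B). The pencil near a positive ITE.} Let $\lambda_0>0$ and $m=\dim\ker A(\lambda_0)\ge0$. By Rellich's perturbation theorem, near $\lambda_0$ there are analytic orthonormal eigenvectors $x_l(\lambda)$ of $A(\lambda)$ with analytic eigenvalues $\mu_l(\lambda)\not\equiv0$, $\mu_l(\lambda_0)=0$, $1\le l\le m$, such that
\begin{equation}\label{pole}
A(\lambda)^{-1}=\sum_{l=1}^m\mu_l^{-1}(\cdot,x_l)x_l+\text{an analytic operator}.
\end{equation}
Let $\beta(\lambda)$ be the number of negative $\mu_l(\lambda)$. It is constant on each side of $\lambda_0$.

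\begin{lemma}\label{lminmax}
Let the vectors $y_l(\lambda)$ be continuous and linearly independent at $\lambda_0$, and let $K(\lambda)$ be self-adjoint and uniformly bounded. As $\lambda\to\lambda_0\pm0$, exactly $\beta(\lambda_0\pm0)$ eigenvalues of $\sum\mu_l^{-1}(\cdot,y_l)y_l+K$ tend to $-\infty$. The rest of the spectrum stays bounded below.
\end{lemma}

\begin{proof}
The form is at least $-\|K\|$ on unit vectors orthogonal to all $y_l$ with $\mu_l<0$. It tends to $-\infty$ on unit vectors in the span of the corresponding members of the basis dual to $\{y_l\}$. Apply the min-max principle.
\end{proof}

\begin{lemma}\label{lsig}
The signature of $\sigma J$ on the root subspace at $\lambda_0$ is $\beta(\lambda_0+0)-\beta(\lambda_0-0)$.
\end{lemma}

\begin{proof}
Use $t=\lambda-\lambda_0$ as the variable, and write $\mu_l=\epsilon_lt^{r_l}+\dots$, $\epsilon_l\ne0$, and $x_l=\sum_ax_{l,a}t^a$. The vectors $x_{l,a}$, $0\le a<r_l$, form Jordan chains.

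They span the root subspace. Indeed, a chain $y_0,\dots,y_{r-1}$ gives a polynomial $y(t)=\sum y_at^a$ with $Ay=O(t^r)$. By (\ref{pole}), $y=\sum_lt^{r-r_l}\psi_l(t)x_l(t)+O(t^r)$ with analytic $\psi_l$. Now compare the coefficients of $t^{r-1}$.

Since $A$ is symmetric and linear in $t$,
\[
\sigma\big(Jx_l(t),x_{l'}(t')\big)=-\frac{\mu_l(t)-\mu_{l'}(t')}{t-t'}\,\big(x_l(t),x_{l'}(t')\big).
\]
If $l\ne l'$, the last factor is divisible by $t-t'$. Then every term on the right is divisible by $t^{r_l}$ or by $t'^{\,r_{l'}}$, so different chains are $J$-orthogonal. If $l=l'$, the right-hand side is $-\epsilon_l\sum_{a+a'=r_l-1}t^at'^{\,a'}$ plus terms of higher degree. The Gram matrix of this chain is thus anti-triangular with $-\epsilon_l$ on the anti-diagonal. It is non-degenerate, and its signature is $-\operatorname{sign}\epsilon_l$ for odd $r_l$ and $0$ for even $r_l$. This is exactly the contribution of $\mu_l$ to the jump of $\beta$.
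\end{proof}

{\it (C). The pencil and the scattering matrix.} For $s\ge0$, let $\Gamma_s$ be the arc $0<-\sigma\arg z<2\operatorname{arccot}s$ of the unit circle. The arc $\Gamma_0$ is our half-circle.

\begin{lemma}\label{ldual}
The arc $\Gamma_0$ contains finitely many eigenvalues of $S(k)$. For each $\lambda_0>0$ there is $s_0$ with the following property. If $s\ge s_0$ and $\lambda\neq\lambda_0$ is close enough to $\lambda_0$ (depending on $s$), then $\Gamma_s$ contains exactly $\beta(\lambda)$ eigenvalues of $S(k)$.
\end{lemma}

\begin{proof}
Let $G_0$ be the outgoing resolvent of $-\Delta$ in $\mathbb R^d$, acting in $L_2(\OO)$. Put $(\mathcal L\varphi)(x)=\int_{S^{d-1}}e^{ikx\cdot\omega}\varphi(\omega)dS_\omega$, $x\in\OO$. The far field of $G_0f$ is $\alpha\mathcal L^*f$, and $\Im G_0$ is a positive multiple of $\mathcal L\mathcal L^*$. If $\mathcal L^*f=0$, then $G_0f$ vanishes outside $\OO$ by Rellich's lemma, so $G_0f\in H_0^2$ and $f\perp X_\lambda$. Hence the range of $\mathcal L$ is dense in $X_\lambda$, and $(\Im G_0f,f)>0$ for $0\ne f\in X_\lambda$.

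For $g\in X_\lambda$, let $w$ be the wave scattered from the incident field $g$. That is, $w$ is outgoing, $(-\Delta-\lambda n)w=\lambda(n-1)g$ outside $\VV$, and $v=g+w$ satisfies the condition on $\partial\VV$. Put
\[
f_g=(-\Delta-\lambda)(\chi w)=\lambda\chi(n-1)(g+w)-[\Delta,\chi]w,\qquad Tg=P_\lambda f_g .
\]
The operator $\sigma T$ on $X_\lambda$ is positive definite up to a compact term. Since $\chi w=G_0f_g$, we have $\alpha^{-1}F=\mathcal L^*T\mathcal L$.

An eigenvalue $e^{2i\phi}$, $0<\phi<\pi$, of $S(k)$ corresponds to an eigenvalue of the normal operator $\alpha^{-1}F$ with argument $\phi$. It lies on $\Gamma_s$ exactly when $\sigma\cos\phi+s\sin\phi<0$. By the density of the range of $\mathcal L$, the number of eigenvalues on $\Gamma_s$ is
\begin{equation}\label{arc}
\ind(\sigma\Re T+s\Im T).
\end{equation}
In particular, it is finite.

Suppose that $\lambda$ is not an ITE. Let $R(\lambda)f$ be the component $u$ of the solution of (\ref{source}) with source $f$ in the equation for $u$ and no source in the equation for $v$. Since $f_g-Tg\perp X_\lambda$, we have $\chi w-G_0Tg\in H_0^2(\OO)$. Thus $(g+G_0Tg,\,v)$ is such a solution with $f=Tg$, that is, $(R-G_0)Tg=g$. So $T$ is injective, hence invertible. Substituting $g=T^{-1}f$, we see that (\ref{arc}) is the index on $X_\lambda$ of
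\[
\sigma R-\sigma\Re G_0+s\Im G_0=\sum_l\mu_l^{-1}(\cdot,y_l)y_l+K_s(\lambda).
\]
Here we used Lemma \ref{lpencil} and (\ref{pole}). The function $y_l$ is the component $u$ of $x_l(\lambda)$, and $K_s$ is norm continuous at $\lambda_0$.

The functions $y_l(\lambda_0)\in X_{\lambda_0}$ are linearly independent, since $u=0$ in (\ref{ite}) implies $v=0$ by unique continuation. By (\ref{fred}), $K_s(\lambda)-\lambda^{-1}C_0^{-1}P_0$ is compact. So the form of $K_0(\lambda_0)$ on $X_{\lambda_0}$ is positive definite up to a compact term. Since $\Im G_0$ is strictly positive there, weak compactness shows that $K_{s_0}(\lambda_0)$ is positive definite on $X_{\lambda_0}$ for some $s_0$. By continuity, $K_s(\lambda)>0$ on $X_\lambda$ for all $s\ge s_0$ and all $\lambda$ near $\lambda_0$. Hence (\ref{arc}) is at most $\beta(\lambda)$. Lemma \ref{lminmax}, applied to the vectors $P_\lambda y_l$, gives the opposite inequality.
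\end{proof}

{\it (D). The index formula.} Consider pairs $\lambda_1,\lambda_2>0$ such that $\lambda_j\notin\operatorname{spec}L_j$ and $\inf_U(\lambda_2n_2-\lambda_1n_1)>0$. For these, $b$ is positive definite up to a compact term. Put
\[
n^-(\lambda_1,\lambda_2)=\ind b_{\lambda_1,\lambda_2},\qquad
\NN(\lambda_1,\lambda_2)=N_1(\lambda_1)-N_2(\lambda_2)+n^-(\lambda_1,\lambda_2).
\]

\begin{lemma}\label{lindex}
The function $\NN$ is non-decreasing in $\lambda_1$ and non-increasing in $\lambda_2$. If $\lambda>1$ is neither an ITE nor an eigenvalue of $L_1$ or $L_2$, then
\begin{equation}\label{index}
\sigma\Sigma(\lambda)=\NN(\lambda,\lambda)+\mathrm{const},\qquad\text{that is,}\qquad D(\lambda)=n^-(\lambda,\lambda)+\mathrm{const}.
\end{equation}
\end{lemma}

\begin{proof}
Restrict the parameters to a bounded set. Write $\mathcal D_2=\mathcal D'\oplus\mathcal D''$, where $\mathcal D'$ is spanned by the first $M$ eigenfunctions of $L_2$, and $M$ is so large that $a$ is negative definite on $\mathcal D''$. Let $a^M$ be the maximum of $a$ over the component in $\mathcal D''$. This form on $\mathcal D_1\times\mathcal D'\times X_0$ is positive definite up to a compact term. Completing the squares in the first two components gives
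\[
\ind a^M=N_1(\lambda_1)+\big(M-N_2(\lambda_2)\big)+\ind b=M+\NN .
\]
The form $a$, and hence $a^M$, decreases in $\lambda_1$ and increases in $\lambda_2$. This proves the monotonicity.

On the diagonal $\lambda_1=\lambda_2$, the form $a^M$ is continuous and degenerates only at ITEs. The inverse of its operator is the compression of $A(\lambda)^{-1}$ to $\mathcal D_1\times\mathcal D'\times X_0$. The projections of the $x_l(\lambda_0)$ to this space are independent, because $a$ is definite on $\mathcal D''$. By (\ref{pole}) and Lemma \ref{lminmax}, the index of $a^M$ jumps at $\lambda_i^T$ by $\beta(\lambda_i^T+0)-\beta(\lambda_i^T-0)$. Lemma \ref{ldual} shows that
\begin{equation}\label{mbeta}
m_i^\pm=\beta(\lambda)\quad\text{for small }\pm\sigma(\lambda-\lambda_i^T)>0 .
\end{equation}
So the jump equals $\sigma\sigma_i$.
\end{proof}

{\it (E). The resolvent in a boundary layer.} The next estimate removes the logarithm from the remainder.

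\begin{lemma}\label{llayer}
Let $\partial\OO\in C^2$, and let $n$ be Lipschitz near $\partial\OO$. Let $\lambda=k^2\notin\operatorname{spec}L_j$ be large and $0<\delta\le1/k$. If $r$ is supported in $U_\delta$ and is orthogonal to the eigenfunctions of $L_j$ with eigenvalues in $[\lambda-k,\lambda+k]$, then
\[
|(G_j(\lambda)r,r)|\le C\delta^2\|r\|^2,
\]
where $C$ does not depend on $k$, $\delta$ or $r$.
\end{lemma}

\begin{proof}
For $|t|\ge k$ we have $|t^{-1}-(t-ik)^{-1}|\le2\Im(t-ik)^{-1}$. The eigenfunction expansion thus gives $|(G_j(\lambda)r,r)|\le3|(z,r)|$, where $z\in\mathcal D_j$ solves
\begin{equation}\label{zeq}
-\Delta z-(\lambda+ik)n_jz=r .
\end{equation}
Put $E=\|\partial_\rho z\|_{L_2(U_\delta)}$. Since $z=0$ on $\partial\OO$, we have $\|z\|_{L_2(U_\delta)}\le C\delta E$ and $|(z,r)|\le C\delta E\|r\|$. So it suffices to prove that $E\le C\delta\|r\|$. Multiplying (\ref{zeq}) by $\overline z$ and taking imaginary and real parts, we obtain
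\begin{equation}\label{energy}
\|\nabla z\|^2+k^2\|z\|^2\le Ck|(z,r)|\le CE\|r\| .
\end{equation}

Fix $\rho_1$ so small that in $U_{2\rho_1}$ the function $\rho$ is $C^2$, $n_j$ is Lipschitz, and the Jacobian of the normal coordinates lies in $[0.9,1.1]$. Let $\phi(\rho)=\rho/(\delta+\rho)$ for $\rho\le\rho_1$. Continue $\phi$, with bounded $\phi,\phi',\phi''$, so that it vanishes for $\rho\ge2\rho_1$. Multiply (\ref{zeq}) by the Morawetz-type multiplier $2\phi\,\partial_\rho\overline z+\phi'\overline z$, integrate, and take the real part. There are no boundary terms, and we get
\begin{multline*}
\int\Big(2\phi'|\partial_\rho z|^2+\phi''\Re(\overline z\,\partial_\rho z)\Big)
+\int\phi\Big(2\nabla^2\rho(\nabla z,\nabla\overline z)-\Delta\rho\,|\nabla z|^2\Big)\\
+\lambda\int\phi\,(\partial_\rho n_j+n_j\Delta\rho)|z|^2
=\Re\int(r+ikn_jz)(2\phi\,\partial_\rho\overline z+\phi'\overline z).
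\end{multline*}
The term $ikn_j\phi'|z|^2$ is imaginary and drops out. By (\ref{energy}), everything except the part of the first integral over $U_{\rho_1}$ is $O(E\|r\|)$.

On each normal segment, integration by parts gives the Hardy inequality
\[
\int_0^{\rho_1}(\delta+\rho)^{-4}|z|^2d\rho\le\frac49\int_0^{\rho_1}(\delta+\rho)^{-2}|\partial_\rho z|^2d\rho .
\]
Hence $\int_0^{\rho_1}|\phi''z\,\partial_\rho z|\,d\rho\le\frac43\int_0^{\rho_1}\phi'|\partial_\rho z|^2d\rho$. Since $\frac43\cdot\frac{1.1}{0.9}<2$, we conclude that
\[
\frac{E^2}{4\delta}\le\int_{U_{\rho_1}}\phi'|\partial_\rho z|^2dx\le CE\|r\|.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

{\bf Proof of Theorem \ref{tdual}.} The first part follows from Lemmas \ref{lpencil} and \ref{ldual}. The second follows from (\ref{mbeta}) and Lemma \ref{lsig}. \qed

\medskip
The functions $\Sigma$ and $N_j$ are left continuous. In the asymptotic statements we may therefore assume that $\lambda$ satisfies the hypothesis of (\ref{index}). Below, $\chi_\delta$ denotes a smooth cut-off with $|\nabla\chi_\delta|^2+|\Delta\chi_\delta|\le Cl^{-2}$, where $l$ is the width of the strip on which it varies.

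\medskip
{\bf Proof of Theorem \ref{tcomp}.} The lower bound is contained in (\ref{index}). To bound $n^-$ from above, we impose linear conditions on $g$ that make $b[g]\ge0$, and count them.

{\it Step 1. Proof of (\ref{c2}).} Let $\lambda_1=\lambda_2=\lambda$ and $\delta=\varepsilon/k$. Let $\chi_\delta=1$ in $U_{\delta/2}$ and $\chi_\delta=0$ in $\OO\setminus U_\delta$. We use (\ref{square}) with $y=\chi_\delta g$. Since $g$ is harmonic, the Caccioppoli inequality gives $\|\nabla g\|_{L_2(\OO\setminus U_{\delta/4})}\le C\delta^{-1}\|y\|$.

Tile $\mathbb R^d$ by cubes of side $\theta\delta$. Require $g$ to have zero mean on each cube that meets $\Pi_0=U_{2\delta}\setminus U_{\delta/3}$. These are at most $C_{\theta,\varepsilon}k^{d-1}$ conditions. By the Poincar\'e inequality, $\|g\|_{L_2(\Pi_0)}\le C\theta\|y\|$. A local Caccioppoli inequality then gives
\[
\|[\Delta,\chi_\delta]g\|\le C\theta\delta^{-2}\|y\|=C\theta\varepsilon^{-2}\lambda\|y\|.
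\]
Take $\theta=\varepsilon^2$. Then $\|r_j\|\le C\lambda\|y\|$, with $C$ independent of $\varepsilon$.

Impose $W(\lambda,k)$ further conditions so that Lemma \ref{llayer} applies to $r_1$ and $r_2$. Now (\ref{square}) yields $b[g]\ge(c-C\varepsilon^2)\lambda\|y\|^2$, which is non-negative for a small fixed $\varepsilon$. Together with (\ref{index}), this proves (\ref{c2}).

{\it Step 2. Proof of (\ref{rough}).} The operators $L_j$ have $O(k^d)$ eigenvalues below $\lambda+2$. So there is $s\in(0,1)$ such that $\|G_j\|\le Ck^{d+1}$ for $\lambda_1=\lambda+s$, $\lambda_2=\lambda-s$. By the monotonicity of $\NN$,
\[
n^-(\lambda,\lambda)\le W(\lambda,1)+n^-(\lambda_1,\lambda_2).
\]
We show that $n^-(\lambda_1,\lambda_2)\le Ck^{d-1}\log k$.

Put $l_0=\lceil(2d+8)\log k\rceil$, $\delta=(2l_0+2)/k$, and
\[
\Pi_l=\{x\in\OO:|\rho-\delta|<(2l+1)/k\},\qquad 0\le l\le l_0 .
\]
Let $\chi_\delta$ equal $1$ near $\partial\OO$ and fall to $0$ across $\Pi_0$. Let $u_1,u_2$ be the solutions at the critical point defined by $g$. Put $y=\chi_\delta u_1$ and $\zeta=y-u_2=G_2r_2$.

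Tile $\mathbb R^d$ by cubes of side $\theta/k$. Require $u_1$, $u_2$ and $\zeta$, extended by zero, to have zero mean on each cube that meets $U_{3\delta}$. Since $\partial\OO$ is Lipschitz, these are at most $C_\theta k^{d-1}\log k$ conditions on $g$. For a small fixed $\theta$, the Poincar\'e and Caccioppoli inequalities give
\[
\|u_j\|_{L_2(\Pi_l)}\le C\theta\|u_j\|_{L_2(\Pi_{l+1})}\le e^{-1}\|u_j\|_{L_2(\Pi_{l+1})}.
\]
By iteration, $\|[\Delta,\chi_\delta]u_j\|\le Ck^2e^{-l_0}\|u_j\|$. Since $(1-\chi_\delta)u_j=G_j[\Delta,\chi_\delta]u_j$, we obtain
\begin{equation}\label{tiny}
\|[\Delta,\chi_\delta]u_j\|+\|(1-\chi_\delta)u_j\|\le Ck^{-d-5}\|u_j\| .
\end{equation}
For $j=1$ this gives $\|u_1\|\le2\|y\|$ and $|(G_1r_1,r_1)|\le\|y\|^2$. Consequently $\|r_2\|\le Ck^2\|y\|$ and $\|u_2\|\le Ck^{d+3}\|y\|$. Further,
\[
(G_2r_2,r_2)=\int\big(|\nabla\zeta|^2-\lambda_2n_2|\zeta|^2\big)dx .
\]
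For small $\theta$, each of our cubes contributes a non-negative amount, by the Poincar\'e inequality. Outside the cubes $\zeta=-(1-\chi_\delta)u_2$, so by (\ref{tiny}) the remaining contribution is at least $-\|y\|^2$. Hence (\ref{square}) gives $b[g]\ge(c\lambda/2-2)\|y\|^2\ge0$. \qed

\medskip
{\bf Proof of Theorem \ref{tmain}.} We use the following known facts. For bounded measurable $n$ in a Lipschitz domain \cite{BS},
\[
N_j(\lambda)=c_d\lambda^{\frac d2}\int_{\OO_j}n_j^{\frac d2}dx+o(\lambda^{\frac d2}).
\]
For a smooth medium the remainder is $O(\lambda^{(d-1)/2})$ \cite{SV}. Thus $W(\lambda,1)=o(\lambda^{d/2})$ in the first case, and $W(\lambda,\sqrt\lambda)=O(\lambda^{(d-1)/2})$ in the second. Parts 1) and 2) now follow from Theorem \ref{tcomp}.

For a smooth medium with $\VV=\emptyset$, the heat trace expansion \cite{Gr} reads, as $t\to+0$,
\[
t\int_0^\infty e^{-t\lambda}N_j(\lambda)d\lambda=\frac{\int_\OO n_j^{d/2}dx}{(4\pi t)^{d/2}}-\frac{\int_{\partial\OO}n_j^{(d-1)/2}dS+o(1)}{4(4\pi t)^{(d-1)/2}} .
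\]
Take the Laplace transform of the inequality $\sigma\Sigma\ge N_1-N_2-C$. Since $c_d\Gamma(\frac d2+1)=(4\pi)^{-d/2}$, part 3) follows. \qed

\medskip
{\bf Proof of Theorem \ref{ttwo}.} Condition (NP) implies that the periodic billiard trajectories of each medium have measure zero. Ivrii's theorem \cite{Iv80,SV} then gives
\begin{equation}\label{ivrii}
N_j(\lambda)=c_d\lambda^{\frac d2}\int_\OO n_j^{\frac d2}dx-\frac{c_{d-1}}4\lambda^{\frac{d-1}2}\int_{\partial\OO}n_j^{\frac{d-1}2}dS+o(\lambda^{\frac{d-1}2}).
\end{equation}
Put $h=1/k$. By (\ref{index}), it remains to prove that
\begin{equation}\label{goal}
(2\pi h)^{d-1}n^-(\lambda,\lambda)\to\varkappa_0:=\frac{\omega_{d-1}}\pi\int_{\partial\OO}\int_0^{\pi/2}(n_1\sin^2\phi+n_2\cos^2\phi)^{\frac{d-1}2}d\phi\,dS .
\end{equation}
The inner integral is symmetric in $n_1,n_2$.

Let $\Lambda_j(z)$ be the Dirichlet-to-Neumann map of $\Delta+zn_j$, and put
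\[
\MM(s)=h\Lambda_1(\lambda+sk)-h\Lambda_2(\lambda-sk).
\]
The Poisson operator identifies $H^{-1/2}(\partial\OO)$ with $X_0$, and $b$ with the form of $\Lambda_1(\lambda_1)-\Lambda_2(\lambda_2)$. So for real $s$, the number $n^-(\lambda+sk,\lambda-sk)$ is the index of $\MM(s)$ on $C^\infty(\partial\OO)$. For $q=(y,\xi)\in T^*\partial\OO$, put
\[
\ell_j(q)=\begin{cases}\sqrt{|\xi|^2-n_j},&|\xi|^2\ge n_j,\\ -i\sqrt{n_j-|\xi|^2},&|\xi|^2<n_j,\end{cases}
\qquad \mathfrak m(q)=\ell_1(q)-\overline{\ell_2(q)} .
\]
We write $\BB_1,\BB_2$ for the billiard maps of the two media. Inversion does not change fixed points, so (NP) applies to compositions of $\BB_1$ and $\BB_2^{-1}$ for either value of $\sigma$. The semiclassical calculus is used as in \cite{Zw}.

{\it Step 1. The elliptic region.} We recall the standard elliptic parametrix (see, e.g., \cite{V15,V18}). Let $z=\lambda+O(k)$ be at distance at least $h^{d+1}$ from $\operatorname{spec}L_j$. Let $\Psi$ be a semiclassical operator of order zero whose symbol is supported in $\{|\xi|^2\ge n_j+c\}$. Then, uniformly in $z$, $h\Lambda_j(z)\Psi=E_j\Psi$ up to an $O(h^\infty)$ smoothing operator. Here $E_j$ is a semiclassical operator of order one with principal symbol $\ell_j$ on that set. The assumption on $z$ bounds the resolvent by a power of $k$, which is all that is needed to correct the parametrix to an exact solution.

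The operator $E_j$ is the value at $\rho=0$ of a microlocal solution of
\[
E_j^2-h\partial_\rho E_j-h(\Delta\rho)E_j=-h^2\Delta_\rho-h^2zn_j,
\]
where $\Delta_\rho$ is the Laplacian on the level surface of $\rho$. When the two equations are subtracted, the right-hand side has order zero. So $E_1-E_2$ has order $-1$ in the common elliptic region, with principal symbol $\mathfrak m=p/(\ell_1+\ell_2)>0$.

{\it Step 2. Reduction to matrices.} Let $Y=-h^2\Delta_{\partial\OO}$, and fix $K$ with $K^2>\max n_2+2$. Let $\Pi$ be the spectral projection of $Y$ on $[0,K^2]$. Its rank is asymptotic to $(2\pi h)^{1-d}\operatorname{Vol}\{|\xi|<K\}$. Let $\MM_\Pi(s)$ be the compression of $\MM(s)$ to the range of $\Pi$.

Call $t\in[-1,1]$ \emph{admissible} if $\lambda\pm tk$ are at distance at least $h^{d+1}$ from both spectra. The other values of $t$ have measure $O(h^2)$. We claim that, for admissible $t$,
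\begin{equation}\label{sandwich}
\ind\MM_\Pi(t)\le\ind\MM(t)\le\ind(\MM_\Pi(t)-Ch).
\end{equation}
The first inequality is obvious. For the second, take smooth real functions with $\psi_0^2+\psi_1^2=1$, such that $\psi_0=1$ on $[0,K^2-1]$ and $\psi_0=0$ on $[K^2,\infty)$. With $\Psi_i=\psi_i(Y)$ and $\MM=\MM(t)$,
\[
\MM=\Psi_0\MM\Psi_0+\Psi_1\MM\Psi_1+\tfrac12\sum_i[\Psi_i,[\Psi_i,\MM]] .
\]
Step 1 applies to $\MM\Psi_1$, to $\MM(I-\Psi_0)$ and to their adjoints. Hence the commutators are $h$ times operators of order $-2$. Let $\|f\|_*=\|(1+Y)^{-1/4}f\|$. The sharp G\aa rding inequality for $\Psi_1\MM\Psi_1$ gives
\[
(\MM f,f)\ge(\MM\Psi_0f,\Psi_0f)+c\|\Psi_1f\|_*^2-Ch\|f\|_*^2\ge\big((\MM-Ch)\Psi_0f,\Psi_0f\big).
\]
Since $\Pi\Psi_0=\Psi_0$, this proves (\ref{sandwich}).

{\it Step 3. Wave packets at complex energy.} Fix $s$ with $\Im s>0$, and put $z=\lambda+sk$. Let $(\Delta+zn_j)w=0$, $w|_{\partial\OO}=f$, and $\mathcal E=\|\nabla w\|^2+k^2\|w\|^2$. Green's formula gives
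\begin{equation}\label{green}
k\,\Im s\int_\OO n_j|w|^2dx=-\Im(\partial_\nu w,f),\qquad \mathcal E\le Ck^2\|w\|^2+\|\partial_\nu w\|\,\|f\| .
\end{equation}
Rellich's identity, for a vector field that extends $\nu$, gives
\begin{equation}\label{rellich}
\int_{\partial\OO}\big(|\partial_\nu w|^2-|\nabla_{\partial\OO}f|^2+\lambda n_j|f|^2\big)dS\le C\mathcal E .
\end{equation}
By (\ref{green}), $\mathcal E\le Ck\|\partial_\nu w\|\|f\|$. Therefore
\begin{equation}\label{bound}
\|h\Lambda_j(z)f\|\le C\big(\|f\|+\|h\nabla_{\partial\OO}f\|\big).
\end{equation}

A family $f=f(h)$, bounded in $L_2(\partial\OO)$, is called \emph{localized at} $q$ if $f-\operatorname{Op}_h(a)f=O(h^\infty)$ in all Sobolev norms whenever $a\in C_0^\infty$ equals $1$ near $q$. On such a family a semiclassical operator acts, up to $o(1)$, as multiplication by its symbol at $q$. Families localized at distinct points are asymptotically orthogonal.

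We claim that for almost every $q$, every $f$ localized at $q$, and every $\varepsilon>0$,
\begin{equation}\label{packet}
h\Lambda_j(z)f=\ell_j(q)f+\sum_{r=1}^Nf^{(r)}+e,\qquad\limsup_{h\to0}\|e\|\le\varepsilon,
\end{equation}
for some $N$, with $f^{(r)}$ localized at $\BB_j^rq$. If $|\xi|^2>n_j$, this follows from Step 1, with an empty sum.

Let $|\xi|^2<n_j$. Put $q_r=\BB_j^rq$, $\tau_r=|\ell_j(q_r)|$ and $f_0=f$. For almost every $q$, all the $q_r$ are defined and distinct. By Poincar\'e recurrence we may also assume that $\tau_r\ge\tau_0/2$ for infinitely many $r$. Geometric optics along the transversal chord from $q_r$ to $q_{r+1}$ provides a function $w_r$ and a family $f_{r+1}$, localized at $q_{r+1}$, such that
\begin{gather*}
(\Delta+zn_j)w_r=O(h^\infty),\qquad w_r|_{\partial\OO}=f_r-f_{r+1}+O(h^\infty),\\
h\partial_\nu w_r=-i\tau_rf_r-i\tau_{r+1}f_{r+1}+o(1).
\end{gather*}
Since $\|G_j(z)\|\le Ch$, we may take $w_r$ to be an exact solution. Substitution in (\ref{green}) and (\ref{rellich}) gives
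\[
\tau_r\|f_r\|^2-\tau_{r+1}\|f_{r+1}\|^2=\Im s\int_\OO n_j|w_r|^2dx+o(1)\ge c\tau_r^2\|f_r\|^2-o(1),
\]
with a small $c>0$ independent of $r$. So the numbers $a_r=\limsup_{h\to0}\tau_r\|f_r\|^2$ satisfy $a_{r+1}\le(1-c\tau_r)a_r$. Hence $\limsup_{h\to0}\|f_N\|$ is arbitrarily small for suitable $N$. The solution $\sum_{r<N}w_r$ has boundary value $f-f_N+O(h^\infty)$. Its normal derivative, together with (\ref{bound}) applied to $f_N$, yields (\ref{packet}).

By complex conjugation, (\ref{bound}) also holds for $\Im z<0$, and (\ref{packet}) holds there with $\overline{\ell_j}$ and $\BB_j^{-1}$ in place of $\ell_j$ and $\BB_j$.

{\it Step 4. Moments.} Keep $s$ fixed, $\Im s>0$. By (\ref{bound}), $\MM_\Pi(s)$ is bounded uniformly in $h$. The billiard maps preserve measure and take values in $\{|\xi|<K\}$. So for almost every $q$ with $|\xi|<K$, we may apply (\ref{packet}) repeatedly. If $f$ is localized at $q$, then up to an arbitrarily small error, $\MM_\Pi(s)^r\Pi f$ equals $\mathfrak m(q)^rf$ plus a finite sum of families localized at points $\BB q$. Here $\BB$ runs over non-empty compositions of $\BB_1$ and $\BB_2^{-1}$. By (NP), all these points differ from $q$ for almost every $q$. Thus
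\begin{equation}\label{diag}
(\MM_\Pi(s)^r\Pi f,f)=\mathfrak m(q)^r\|f\|^2+o(1).
\end{equation}
For $|\xi|>K$ we have $\Pi f=o(1)$.

Take a partition $\sum\chi_a^2=1$ on $\partial\OO$, subordinate to volume-preserving charts. Let $e_{a,q}$ be $\chi_a$ times the normalized Gaussian coherent state at $q$. For every operator $Z$ of finite rank,
\[
(2\pi h)^{d-1}\tr Z=\sum_a\int(Ze_{a,q},e_{a,q})\,dq .
\]
For $Z=\MM_\Pi(s)^r\Pi$ the integrand is dominated by $C\|\Pi e_{a,q}\|^2$. By the asymptotics of the rank of $\Pi$, the integral of this majorant converges to the integral of its pointwise limit. The generalized dominated convergence theorem and (\ref{diag}) give
\begin{equation}\label{moments}
(2\pi h)^{d-1}\tr\MM_\Pi(s)^r\to\int_{|\xi|<K}\mathfrak m(q)^rdq,\qquad r=0,1,2,\dots
\end{equation}

{\it Step 5. Return to real energies.} By (\ref{green}), $\Im\MM_\Pi(s)\le0$ when $\Im s>0$. Therefore
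\[
\Phi_h(s,\zeta)=(2\pi h)^{d-1}\tr(\MM_\Pi(s)-\zeta)^{-1}
\]
is analytic for $\Im s>0$, $\Im\zeta>0$, and $|\Phi_h|\le C/\Im\zeta$. For fixed $s$ and large $|\zeta|$, (\ref{moments}) shows that
\[
\Phi_h(s,\zeta)\to\Phi(\zeta):=\int_{|\xi|<K}\frac{dq}{\mathfrak m(q)-\zeta}.
\]
By Vitali's theorem this holds whenever $\Im\zeta>0$.

For fixed $\zeta$, the bounded analytic function $\Phi_h(\cdot,\zeta)$ is the Poisson integral of its values on the real axis. Every weak$^*$ limit of these values in $L_\infty(\mathbb R)$ has the constant Poisson integral $\Phi(\zeta)$, and so equals this constant. Consequently, for every bounded interval $I$,
\begin{equation}\label{weak}
\frac1{|I|}\int_I\Phi_h(t,\zeta)\,dt\to\Phi(\zeta).
\end{equation}

The left-hand side is the Stieltjes transform of the normalized eigenvalue counting measure of the Hermitian matrices $\MM_\Pi(t)$, averaged over $I$. The function $(\mathfrak m-\zeta)^{-1}$ is the Stieltjes transform of the harmonic measure of the lower half-plane at the point $\mathfrak m$ (a point mass if $\mathfrak m$ is real). Let $\mu$ be the integral of these measures over $\{|\xi|<K\}$. By (\ref{weak}) and the convergence of the total masses, the averaged counting measures converge weakly to $\mu$.

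Since $\mathfrak m\ne0$, the measure $\mu$ has no atom at zero, and $\mu(-\infty,0)=\pi^{-1}\int|\arg\mathfrak m|\,dq$. We have $|\arg\mathfrak m|\le\pi/2$. For $0<\phi<\pi/2$, the inequality $|\arg\mathfrak m|>\phi$ means that $|\xi|^2<n_1\sin^2\phi+n_2\cos^2\phi$. Hence $\mu(-\infty,0)=\varkappa_0$. By (\ref{sandwich}), for every interval $I\subset[-1,1]$, the average of
\[
(2\pi h)^{d-1}n^-(\lambda+tk,\lambda-tk)
\]
over the admissible $t\in I$ tends to $\varkappa_0$.

{\it Step 6. Removal of the average.} The monotonicity in Lemma \ref{lindex} gives
\begin{align*}
n^-(\lambda,\lambda)&\le n^-(\lambda+tk,\lambda-tk)+W(\lambda,\varepsilon k), && 0<t<\varepsilon,\\
n^-(\lambda,\lambda)&\ge n^-(\lambda+tk,\lambda-tk)-W(\lambda,\varepsilon k), && -\varepsilon<t<0 .
\end{align*}
By (\ref{ivrii}), $W(\lambda,\varepsilon k)\le(C\varepsilon+o(1))k^{d-1}$. Average over the admissible $t$, let $h\to0$, and then let $\varepsilon\to0$. This proves (\ref{goal}). \qed

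\medskip
{\bf Proof of Proposition \ref{pgen}.} 1) Fix a composition $\BB_t$ with at least one factor $\BB_{n_t}^{-1}$. Let $Z_i$ be the set of $(t,q)$ such that $\BB_tq=q$ and the function $(t_i,q)\mapsto\BB_tq-q$, in local coordinates, does not vanish to infinite order at that point. Such zeros of a smooth function lie on countably many hypersurfaces. So $Z_i$ has measure zero by Fubini's theorem. It suffices to show that every fixed point belongs to some $Z_i$.

Suppose that a fixed point $(t,q)$ belongs to none. For $\phi\in C_0^\infty(\OO)$, let $H_\phi$ be the sum of the integrals $\int\frac{\phi}{2\sqrt{n_t}}|dx|$ over the chords of the metric $n_tdx^2$ in the orbit. Let $\mathcal S$ be the total length of the Euclidean chords minus that of the other chords. In the variables $(t_i,q)$, the first variation formula reads
\[
d\mathcal S=\BB_t^*(\xi\,dy)-\xi\,dy-H_{\phi_i}dt_i .
\]
Taking the exterior derivative, we see that $d_qH_{\phi_i}$ vanishes to infinite order at our point. By density, the first and second $q$-derivatives of $H_\phi$ vanish there for every $\phi$.

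Now choose a point $x_0\in\OO$ near which the union of the chords of $n_tdx^2$ in the orbit is a single smooth arc. Take $\phi=\psi^2$, where $\psi$ is supported near $x_0$, vanishes on the arc, and $\nabla\psi(x_0)\ne0$. Then $H_\phi(q)=0$. A shift of $q$ by $\varepsilon$ that moves the arc transversally at $x_0$ makes $H_\phi\ge c\varepsilon^2$, because all the chords contribute with the same sign. This is a contradiction.

The same argument applies to closed geodesics that miss $\partial\OO$, with $\BB_t$ replaced by the return maps to a countable family of small hypersurfaces. The powers of $\BB_0$ are covered by the hypothesis.

2) In the unit ball, a composition with $a$ factors $\BB_0$ and $a'$ factors $\BB_n^{-1}$ preserves $|\xi|$. It moves the point along a great circle by the angle $2a\arccos|\xi|-2a'\arccos(|\xi|/\sqrt n)$. For $n\ne1$ this is a non-constant analytic function of $|\xi|$, so the fixed points have measure zero. There are no interior closed geodesics. \qed

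\medskip
{\bf Proof of Theorem \ref{tstar}.} Here $p=|n-1|\ge c$ in $\OO$. Let $Q_\lambda$ be the self-adjoint operator in $L_2(\OO)$ defined by the fourth order form of \cite{CGH},
\[
\int_\OO p^{-1}|\Delta w+\lambda w|^2dx+\sigma\lambda(\Delta w+\lambda w,w),\qquad w\in H_0^2(\OO).
\]
That is, $Q_\lambda=(\Delta+\lambda n_1)p^{-1}(\Delta+\lambda n_2)$. Its eigenvalues $E_l(\lambda)$, in increasing order, are continuous in $\lambda$. After a dilation, $\lambda^{-2}E_l(\lambda)$ are the eigenvalues of the form
\[
\int_{k\OO}p(x/k)^{-1}|\Delta w+w|^2dx+\sigma(\Delta w+w,w),\qquad w\in H^2_0(k\OO).
\]
As $k$ grows, the space increases and the form decreases. So $\lambda^{-2}E_l(\lambda)$ is non-increasing.

If $(u_1,u_2)$ solves (\ref{source}) with $f_1=f_2=f$, then $w=u_1-u_2$ satisfies $(\Delta+\lambda n_2)w=\lambda pu_1$ and $Q_\lambda w=-\lambda f$. Hence
\[
-\lambda Q_\lambda^{-1}=(\iota_1-\iota_2)A(\lambda)^{-1}(\iota_1-\iota_2)^*,
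\]
and $\iota_1-\iota_2$ is injective on $\ker A(\lambda_i^T)$. Apply Lemma \ref{lminmax} to this operator and to its negative. As $\lambda$ approaches $\lambda_i^T$ from one side, $\beta(\lambda)$ eigenvalues of $Q_\lambda$ tend to $+0$ and $m_i-\beta(\lambda)$ tend to $-0$. By monotonicity, only the first can occur from the left and only the second from the right. Thus $\beta(\lambda_i^T-0)=m_i$ and $\beta(\lambda_i^T+0)=0$, and (\ref{mbeta}) gives $\sigma_i=-\sigma m_i$. \qed

\end{document}
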